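\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[noend]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\SA}{\mathit{SA}}

\title{Bisimulation on Distributions:\\ A Short Proof by Maximal Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Hermanns, Kr\v{c}\'al and K\v{r}et\'insk\'y introduced a bisimulation between
probability distributions and showed that, for finite probabilistic automata,
it can be computed in exponential time. We give a short proof of this theorem,
for the same algorithm. Two distributions are bisimilar exactly when they agree
on the smallest linear space of functions that contains the constants and is
closed under maximal one-step expectations. The algorithm computes a basis of
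this space. The proof needs no games and no prior knowledge that bisimilarity
is linear. The same method proves their two theorems on continuous-time systems.
\end{abstract}

\section{Introduction}

A probabilistic automaton can be read in two directions. Forwards, it turns one
distribution over its states into the next. Backwards, it turns a function on
states into the expected value of that function one step later. Hermanns,
Kr\v{c}\'al and K\v{r}et\'insk\'y~\cite{HKK} defined a bisimulation for the
forward reading. As it relates distributions, it is an uncountable object even
when the automaton is finite. Their main algorithmic theorem says that one can
nevertheless compute a matrix $E$ such that $\mu$ and $\nu$ are bisimilar iff
$\mu E=\nu E$.

Without non-determinism there is a classical recipe for $E$: start from the
all-ones column and keep multiplying by the transition
matrices~\cite{Sch,Tzeng,DHR}. The following variant of an example
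in~\cite{HKK} shows what goes wrong in general:
\[
s\tran{a}u,\quad s\tran{a}v,\qquad
t\tran{a}u,\quad t\tran{a}v,\qquad
r\tran{a}\tfrac12u+\tfrac12v,\qquad
u\tran{b}u .
\]
The states $s$ and $t$ are copies of each other. Yet the transition matrix that
sends $s$ to $u$ and $t$ to $v$ separates them. The algorithm of~\cite{HKK}
therefore uses only certain \emph{extremal} choices of transitions. Which
choices are extremal depends on the matrix $E$ under construction. The
difficulty, both in the original proof and in its refinement by Fijalkow,
Kiefer and Shirmohammadi~\cite{FKS}, is to show that these choices capture
bisimilarity.

We avoid choosing. For a function $f$ on states, we ask each state for the
\emph{largest} expectation of $f$ that it can achieve in one step. The states
$s$ and $t$ always give the same answer. The resulting operator on functions is
not linear, but it does not depend on $E$, and we can still form the smallest
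linear space that contains the constants and is closed under it. This space
characterises bisimilarity, because a polytope is determined by the maxima of
linear functions on it. The extremal choices enter only afterwards, as the
linear pieces of the operator.

\medskip
\noindent\textbf{Contribution.} The three theorems below are those
of~\cite{HKK}, with the same numbers. We contribute the proofs.
\begin{itemize}
\item We derive the main theorem, the correctness and exponential running time
  of the algorithm for finite automata (Theorem~\ref{thm:main}), from two short
  lemmas. One characterises bisimilarity and does not mention extremal choices.
  The other describes extremal choices and does not mention bisimilarity.
\item We use the same method for stochastic automata with exponential clocks.
  It yields decidability without tableaux (Theorem~\ref{thm:sa}) and the
  correspondence with continuous-time Markov chains
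  (Theorem~\ref{thm:commute}).
\end{itemize}
The entire proof of the main theorem is in Appendix~\ref{app:finite}, and it is
independent of the continuous-time material. We use no result of~\cite{HKK}
or~\cite{FKS}.

\section{Bisimulation on distributions}\label{sec:bisim}

We recall the setting of~\cite{HKK}. A system has a measurable space $S$ of
states, a measurable space $L$ of labels, and transitions $s\tran{a}\eta$ whose
\emph{target} $\eta$ is a distribution on $S$. It is a \emph{probabilistic
automaton} (PA) if it has finitely many states, labels and transitions.

For measurable $A\subseteq L$, let $S_A$ be the set of states that have a
transition with label in $A$. We write $\mu\tran{A}\mu'$, and call $\mu'$ an
\emph{$A$-successor} of $\mu$, if
\[
\mu(S_A)>0
\qquad\text{and}\qquad
\mu(S_A)\,\mu'=\int_{S_A}\eta_s\,\mu(ds),
\]
where $\eta_s$ depends measurably on $s$ and is a convex combination of targets
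of transitions from $s$ with labels in $A$.\footnote{Different labels in $A$
may be mixed, as in the algorithm and in the coalgebraic definition
of~\cite{HKK}. Read literally, Section~2 of that paper mixes only transitions
with the same label, but Theorem~\ref{thm:main} requires the reading used here.
To see this, give the two transitions to $v$ from $s$ and $t$ in the
introduction a new label $c$. The algorithm identifies $s$ with
$\frac12s+\frac12t$. Without mixing, only the latter has the
$\{a,c\}$-successor $\frac12u+\frac12v$.}

\begin{definition}[\cite{HKK}]
A symmetric relation on distributions is a \emph{bisimulation} if, for all
related $\mu,\nu$ and all measurable $A\subseteq L$,
\begin{enumerate}
\item $\mu(S_A)=\nu(S_A)$, and
\item every $A$-successor of $\mu$ is related to some $A$-successor of $\nu$.
\end{enumerate}
\emph{Bisimilarity} $\sim$ is the union of all bisimulations, and is itself one.
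\end{definition}

\section{Application: interleaving with and without memory}\label{sec:app}

A \emph{stochastic automaton} (SA)~\cite{DK} has finite sets $\mathcal Q$ of
locations, $\mathcal C$ of clocks and $\mathcal A$ of actions. It has edges
$(q,a,Y,q')$ guarded by sets $Y\subseteq\mathcal C$, and for each location $q$
a set $\kappa(q)$ of clocks that are sampled on entry. In this paper each clock
$c$ is sampled from the exponential distribution with some rate $\lambda_c>0$.

A state is a pair $(q,v)$ with $v\in\R^{\mathcal C}$. In this state, an edge
$(q,a,Y,q')$ becomes enabled at time $\max(\{0\}\cup\{v(c)\mid c\in Y\})$. If
$t$ is the earliest such time, every edge enabled at $t$ gives a transition
with label $(a,t)$. The transition moves to $q'$, subtracts $t$ from all clocks
and then samples the clocks of $\kappa(q')$ independently. A location $q$ stands
for the distribution in which the location is $q$, the clocks of $\kappa(q)$
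are sampled independently, and the other clocks are $0$. Two SA are bisimilar
if their initial locations are bisimilar in their disjoint union.

A finite continuous-time Markov chain (CTMC) $C$ with rate matrix $R\ge0$
translates into an automaton $\SA(C)$ whose locations are the states of $C$.
For each pair with $R(s,s')>0$ there is a separate clock $c\in\kappa(s)$ of rate
$R(s,s')$ and an edge $(s,a,\{c\},s')$, where $a$ is one fixed action.

Both models have an interleaving composition. For CTMC, the rate matrix of
$C_1\parallel_{CT}C_2$ is the Kronecker sum $R_1\otimes I+I\otimes R_2$. For SA
with disjoint clock sets, $\parallel_{SA}$ has locations $(q_1,q_2,b)$. Either
component may take one of its edges. This sets $b$ to the index of that
component, and only $\kappa_b(q_b)$ is sampled. The initial location has $b=0$
and samples $\kappa_1(q_1)\cup\kappa_2(q_2)$.

\begin{theorem}[\cite{HKK}]\label{thm:commute}
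All CTMC $C_1,C_2$ satisfy
\[
\SA(C_1)\parallel_{SA}\SA(C_2)\ \sim\ \SA(C_1\parallel_{CT}C_2).
\]
\end{theorem}
We obtain this in Appendix~\ref{app:commute} from the criterion of
Section~\ref{sec:cont}.

\section{Algorithms}\label{sec:alg}

Distributions on a finite set are row vectors and functions on it are column
vectors, so $\mu f$ is an expectation. The all-ones column is $\one$. In
statements about running time, probabilities and rates are rational numbers
written in binary.

\subsection{Finite systems -- maximal expectations}\label{sec:finite}

Consider a PA with $n$ states and $m$ transitions. A matrix $E$ with $n$ rows
is a \emph{bisimulation matrix} if the relation $\mu E=\nu E$ is a
bisimulation. It is \emph{minimal} if this relation is $\sim$.

Let $D_A(s)$ be the set of targets of the transitions from $s$ with labels in
$A$. If there are none, let $D_A(s)$ consist of the zero vector.

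\begin{definition}
For $A\subseteq L$ and $f\in\R^S$, put
\[
(T_Af)(s)=\max_{\eta\in D_A(s)}\eta f .
\]
Let $V$ be the smallest linear subspace of $\R^S$ that contains $\one$ and is
mapped into itself by every $T_A$.
\end{definition}

\begin{lemma}\label{lem:char}
If the columns of $E$ span $V$, then $\mu\sim\nu$ iff $\mu E=\nu E$.
\end{lemma}

\begin{example}
Order the states from the introduction as $s,t,r,u,v$. Besides $\one$, the
space $V$ contains
\[
T_{\{a\}}\one=(1,1,1,0,0)^\top,\qquad
T_{\{b\}}\one=(0,0,0,1,0)^\top,
\]
and $T_{\{a\}}T_{\{b\}}\one=(1,1,\frac12,0,0)^\top$. These four vectors span
$\{f\mid f(s)=f(t)\}$, which is closed under every $T_A$. So two distributions
are bisimilar iff they differ only in how they divide mass between $s$ and $t$.
\end{example}

To compute $V$ we must apply the non-linear map $T_A$ to a whole subspace, say
the column space of an $n\times d$ matrix $E$. Put
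$F_s=\{\eta E\mid\eta\in D_A(s)\}$. Call an $n\times d$ matrix $M$ \emph{pure}
if each row $M_s$ belongs to $F_s$. Call it \emph{extremal for $(A,E)$} if, in
addition, $\sum_sM_s$ is a vertex of the Minkowski sum $\sum_s\conv F_s$. These
are exactly the matrices denoted by $M_A^{W(c)}$, $c\in\mathcal E(C)$,
in~\cite{HKK}. They turn out to be the linear pieces of $z\mapsto T_A(Ez)$,
which gives the following.

\begin{lemma}\label{lem:pieces}
For all $A$ and $E$, the vectors $T_A(Ez)$ with $z\in\R^d$ span the same space
as the columns of the matrices extremal for $(A,E)$.
\end{lemma}

Hence the algorithm of~\cite{HKK}, shown in our notation as
Algorithm~\ref{alg}, simply closes the span of $\one$ under the maps $T_A$.

\begin{algorithm}[ht]
\DontPrintSemicolon
$E\gets(\one)$\;
\Repeat{no column was appended in this round}{
  \ForEach{$A\subseteq L$}{
    list the matrices extremal for $(A,E)$\;
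    \ForEach{column $g$ of a listed matrix}{
      \lIf{$g$ is outside the column space of $E$}{append $g$ to $E$}
    }
  }
}
\Return $E$\;
\caption{The algorithm of~\cite{HKK}}\label{alg}
\end{algorithm}

\begin{theorem}[main theorem, \cite{HKK}]\label{thm:main}
On every PA, Algorithm~\ref{alg} returns a minimal bisimulation matrix. It runs
in time $2^{|L|+m}$ times a polynomial in the size of the input.
\end{theorem}

\subsection{Continuous-time systems -- phases}\label{sec:cont}

An SA is \emph{deterministic} if, from whichever location it starts, almost
surely no two edges become enabled simultaneously.

\begin{theorem}[\cite{HKK}]\label{thm:sa}
Given a deterministic SA with exponential clocks and two locations $q_1,q_2$,
one can decide $q_1\sim q_2$ in time polynomial in the size of the automaton
and in $2^{|\mathcal C|}$.
\end{theorem}

The \emph{phase} of a state $(q,v)$ is $(q,X)$, where $X=\{c\mid v(c)>0\}$ is
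the set of \emph{running} clocks. The phase is \emph{urgent} if some edge
$(q,a,Y,q')$ is enabled in it, that is, if $Y\cap X=\emptyset$. Such an edge
leads to the phase $(q',X\cup\kappa(q'))$. A non-urgent phase leads to the
phases $(q,X\setminus\{c\})$ with $c\in X$. We keep only the
$n\le|\mathcal Q|2^{|\mathcal C|}$ phases reachable from
$p_1=(q_1,\kappa(q_1))$ and $p_2=(q_2,\kappa(q_2))$. We need just the following
consequence of determinism:
\begin{quote}
(D)\quad In each of these phases, at most one edge is enabled.
\end{quote}

We describe the dynamics by $n\times n$ matrices $G$ and $Z_a$. For non-urgent
$p=(q,X)$ and $c\in X$, put
\[
G\bigl(p,(q,X\setminus\{c\})\bigr)=\lambda_c,\qquad
G(p,p)=-\sum_{d\in X}\lambda_d .
\]
For urgent $p$, put $Z_a(p,p')=1$ if the enabled edge has action $a$ and leads
to $p'$. All other entries are $0$.

Call a distribution $\mu$ \emph{memoryless} if it is concentrated on the kept
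phases and, given the phase, the running clocks are independent and exponential
with their own rates. Write $[\mu]$ for its row vector of phase probabilities.
The location $q_i$ is a memoryless distribution concentrated on $p_i$.

\begin{lemma}\label{lem:step}
Assume (D). There is a matrix $A\mapsto P_A$ of finite measures on the labels,
with $P_{\{a\}\times[0,t]}=e^{tG}Z_a$, such that every memoryless $\mu$
satisfies $\mu(S_A)=[\mu]P_A\one$. If this number is positive, then $\mu$ has a
unique $A$-successor $\mu'$. It is memoryless, and $\mu(S_A)[\mu']=[\mu]P_A$.
\end{lemma}

The matrices $P_A$ now take the place of the maps $T_A$. Let $W$ be the
smallest subspace of $\R^n$ that contains $\one$ and is closed under all $P_A$.

\begin{lemma}\label{lem:cont}
Assume (D).
\begin{enumerate}
\item Memoryless $\mu,\nu$ are bisimilar iff $[\mu]f=[\nu]f$ for all $f\in W$.
\item A subspace is closed under all $P_A$ iff it is closed under all
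  $e^{tG}Z_a$ with $t\ge0$, iff it is closed under all $G^kZ_a$ with
  $0\le k<n$.
\end{enumerate}
\end{lemma}
By the second part, Gaussian elimination computes $W$. By the first, $W$
decides bisimilarity.

\section{Related work and discussion}

The proof of Theorem~\ref{thm:main} in~\cite{HKK} has three stages. A game
argument shows that $\sim$ respects convex combinations. An argument about
affine hulls of equivalence classes turns this into a matrix. Finally, a
comparison of Pareto-extremal points shows that the attacking player may be
restricted to extremal choices and that the defending player may copy them.
Fijalkow, Kiefer and Shirmohammadi~\cite{FKS} refine these arguments for
labelled Markov decision processes and obtain a coNP bound. They too define
extremality in a direction, develop auxiliary facts about extremal strategies,
and use them to characterise bisimilarity. Here linearity and the existence of
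a matrix are consequences of Lemma~\ref{lem:char}, and one strategy is never
compared with another. A convex-algebraic account of distribution bisimilarity
is given in~\cite{BSS}.

The ingredients of our proof are known. Closing a space of functions under
linear transition maps goes back to Sch\"utzenberger~\cite{Sch} and
Tzeng~\cite{Tzeng}; see also~\cite{DHR}. The map $T_A$ is the Bellman operator
of dynamic programming, and describing a convex set by its support function is
classical. The closest use of that idea is by Mio~\cite{Mio}, who studies
bisimilarity of \emph{states} through upper expectations and real-valued modal
logics. Feng and Zhang~\cite{FZ} use a real-valued logic on distributions. What
we add is that maximal expectations and \emph{linear} combinations alone give
exactly the bisimilarity of~\cite{HKK}, and that Algorithm~\ref{alg} computes
this closure.

In continuous time, the abstraction by running clocks is taken
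from~\cite{HKK}, where it feeds a tableau procedure. The matrix exponential is
the usual description of phase-type delays~\cite{Neuts}. Linear-algebraic
equivalence criteria for related models with continuous time or continuous
observations appear in~\cite{Larget,BT,DaKi}, and Lemma~\ref{lem:cont} follows
that tradition.

\section{Conclusion}

On a finite automaton, bisimilarity of distributions is agreement on one
invariant space of functions, and the algorithm of~\cite{HKK} computes a basis
of that space. Our argument does not settle whether this can be done in
polynomial time. It shows that it would suffice to compute, in polynomial time
and with controlled bit length, the span of the images of a given subspace
under the maps $T_A$.

\appendix

\section{Proofs from Section~\ref{sec:alg}}

\subsection{Finite systems}\label{app:finite}

We use three textbook facts~\cite{Schrijver}. Two non-empty polytopes coincide
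if every linear function has the same maximum on both. A point of a polytope is
a vertex iff it is the unique maximiser of some linear function. Feasibility of
a system of rational linear inequalities is decidable in polynomial time.

\medskip
\noindent\textbf{Lemma~\ref{lem:char}.}
\emph{If the columns of $E$ span $V$, then $\mu\sim\nu$ iff $\mu E=\nu E$.}

\begin{proof}
Consider the polytope $K_A(\mu)=\sum_s\mu(s)\conv D_A(s)$. If $\mu(S_A)>0$, it
consists of the vectors $\mu(S_A)\mu'$ with $\mu\tran{A}\mu'$. Otherwise it is
$\{0\}$. Maximising in each summand separately gives
\begin{equation}\label{eq:support}
\max_{x\in K_A(\mu)}xf=\mu\,(T_Af).
\end{equation}

$\Rightarrow$: Let $U$ be the linear space of all $f$ such that $\mu f=\nu f$
whenever $\mu\sim\nu$. It contains $\one$. Let $f\in U$ and $\mu\sim\nu$. Then
$\mu(S_A)=\nu(S_A)$, and the $A$-successors of $\mu$ give $f$ the same set of
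expectations as the $A$-successors of $\nu$. So $\mu(T_Af)=\nu(T_Af)$
by~\eqref{eq:support}. Thus $U$ is closed under every $T_A$, and $V\subseteq U$.

$\Leftarrow$: We show that the relation $\mu E=\nu E$ is a bisimulation.
Related $\mu,\nu$ agree on all of $V$. They agree on $T_A\one$, the indicator
of $S_A$, so $\mu(S_A)=\nu(S_A)$. They also agree on $T_A(Ez)$ for every $z$.
By~\eqref{eq:support}, every linear function $y\mapsto yz$ therefore has the
same maximum on the polytopes $K_A(\mu)E$ and $K_A(\nu)E$, so these coincide.
If $\mu\tran{A}\mu'$, dividing by $\mu(S_A)=\nu(S_A)>0$ yields a step
$\nu\tran{A}\nu'$ with $\mu'E=\nu'E$. \qed
\end{proof}

\noindent\textbf{Lemma~\ref{lem:pieces}.}
\emph{For all $A$ and $E$, the vectors $T_A(Ez)$ with $z\in\R^d$ span the same
space as the columns of the matrices extremal for $(A,E)$.}

\begin{proof}
For a pure matrix $M$, consider the open set
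\[
O_M=\{z\in\R^d\mid M_sz>yz\text{ for all }s\in S
      \text{ and }y\in F_s\setminus\{M_s\}\}.
\]
The point $\sum_sM_s$ is the unique maximiser of a linear function on
$\sum_s\conv F_s$ iff each $M_s$ is its unique maximiser on $F_s$. Hence $M$ is
extremal iff $O_M\ne\emptyset$. On $O_M$ we have $T_A(Ez)=Mz$. The union of the
sets $O_M$ is dense, since it contains every $z$ outside the finitely many
hyperplanes $yz=y'z$ given by distinct $y,y'$ in a common $F_s$.

Let $U$ be any subspace of $\R^S$. Since $T_A$ is continuous and $U$ is closed,
$U$ contains all $T_A(Ez)$ iff it contains $Mz$ for all extremal $M$ and all
$z\in O_M$. Since a non-empty open set spans $\R^d$, this holds iff $U$
contains all columns of all extremal $M$. \qed
\end{proof}

\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{On every PA, Algorithm~\ref{alg} returns a minimal bisimulation matrix.
It runs in time $2^{|L|+m}$ times a polynomial in the size of the input.}

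\begin{proof}
The columns of $E$ stay independent, so there are at most $n$ columns and at
most $n$ rounds. By Lemma~\ref{lem:pieces} and induction, all columns lie in
$V$. The last round appends nothing, so by the same lemma the final column
space is closed under every $T_A$. It contains $\one$ and hence equals $V$. By
Lemma~\ref{lem:char}, $E$ is a minimal bisimulation matrix.

For each pair $(A,E)$ there are at most $\prod_s|D_A(s)|\le2^m$ pure matrices.
By scaling $z$, such a matrix $M$ is extremal iff the system $(M_s-y)z\ge1$,
for $s\in S$ and $y\in F_s\setminus\{M_s\}$, is feasible. It remains to bound
the numbers. Every new column is an earlier column multiplied by a matrix whose
rows are targets of transitions or zero. If $N$ is the least common denominator
of the input probabilities, all entries of $E$ are thus multiples of $N^{-n}$
in $[0,1]$, and have polynomial bit length. \qed
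\end{proof}

\subsection{Continuous-time systems}

Let $X\neq\emptyset$ be a set of independent exponential clocks, and put
$\lambda_X=\sum_{d\in X}\lambda_d$. Ties have probability zero. On the event
that $c$ expires first, substitute $v(c)=t$ and $v(d)=t+u_d$ for $d\ne c$. The
joint density becomes
\begin{equation}\label{eq:race}
\prod_{d\in X}\lambda_de^{-\lambda_dv(d)}
=\lambda_ce^{-\lambda_Xt}\prod_{d\in X\setminus\{c\}}\lambda_de^{-\lambda_du_d}.
\end{equation}
So $c$ expires first at time $t$ with density $\lambda_ce^{-\lambda_Xt}$. Given
$c$ and $t$, the other clocks are again independent with their original laws.

\begin{proof}[of Lemma~\ref{lem:step}]
Draw a state from $\mu$ and let time pass until its phase is urgent. This
happens unless the location has no edges, in which case there is no transition.
The values of expired clocks play no role. Applying~\eqref{eq:race} at each
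expiry shows that the phase evolves as the Markov chain with generator $G$ and
initial distribution $[\mu]$, in which the urgent phases are absorbing. It also
shows that, given the timed trajectory of this chain, the clocks still running
at absorption are independent with their original laws. This remains true of
the running clocks after the edge is taken and new clocks are sampled.

By (D), the trajectory determines the edge, and hence the label and the next
phase. So the only possible $A$-successor is the law of the next state
conditioned on the label lying in $A$. It is memoryless, because the label and
the next phase are functions of the trajectory.

Let $P_A(p,p')$ be the probability that the chain started in $p$ produces a
label in $A$ and the next phase $p'$. The formulas for $\mu(S_A)$ and $[\mu']$
are then the law of total probability. Finally, for urgent $u$, the entry
$e^{tG}(p,u)$ is the probability of absorption in $u$ by time $t$. Hence
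$P_{\{a\}\times[0,t]}=e^{tG}Z_a$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cont}]
1. By Lemma~\ref{lem:step}, $[\mu]P_Af$ equals $\mu(S_A)[\mu']f$ if
$\mu\tran{A}\mu'$, and equals $0$ if $\mu(S_A)=0$. So the space of those $f$ on
which all bisimilar memoryless pairs agree is closed under every $P_A$. It
contains $\one$ and hence $W$.

Conversely, let memoryless $\mu,\nu$ agree on $W$. Agreement on $P_A\one$ gives
$\mu(S_A)=\nu(S_A)$. If this number is positive, agreement on $P_Af$ for all
$f\in W$ shows that their $A$-successors, which are memoryless, agree on $W$.
So agreement on $W$ is a bisimulation.

2. Let $U$ be a subspace, $f\in U$, and $\rho$ a row vector that vanishes on
$U$. A finite signed measure on $[0,\infty)$ is determined by its values on the
intervals $[0,t]$. So $\rho P_Af=0$ for all $A$ iff $\rho e^{tG}Z_af=0$ for all
$a$ and all $t\ge0$. By the power series of $e^{tG}$, this holds iff
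$\rho G^kZ_af=0$ for all $a$ and $k$. By the Cayley--Hamilton theorem, $k<n$
suffices. Now let $f$ and $\rho$ vary. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sa}]
Condition (D) holds. Otherwise, by~\eqref{eq:race}, a shortest path from $p_1$
or $p_2$ to a phase with two enabled edges would be followed with positive
probability, contradicting determinism.

Start from $\one$, multiply the vectors found so far by the $n|\mathcal A|$
matrices $G^kZ_a$, and keep each product that enlarges the span. By
Lemma~\ref{lem:cont}, this ends with a basis of $W$, and $q_1\sim q_2$ iff
$f(p_1)=f(p_2)$ for every basis vector $f$. At most $n$ vectors are kept. Each
is obtained from $\one$ by fewer than $n^2$ multiplications with $G$ or some
$Z_a$. Hence the bit lengths and the running time are polynomial in $n$ and the
size of the automaton. \qed
\end{proof}

\section{Proof from Section~\ref{sec:app}}\label{app:commute}

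\begin{proof}[of Theorem~\ref{thm:commute}]
We work in the disjoint union of the two automata, with $q_1,q_2$ their initial
locations. Let $R$ be the rate matrix of $C_1\parallel_{CT}C_2$, and put
$r(s)=\sum_{s'}R(s,s')$. Every location lies over a state $s=(s_1,s_2)$ of this
chain. Its outgoing edges are guarded by single, distinct clocks. In either
automaton, those edges that lead to locations over $s'$ have total rate
$R(s,s')$.

Call a phase \emph{fresh} if the guards of all edges leaving its location are
running. The phases $p_1,p_2$ are fresh. From a fresh phase, the first guard to
expire enables exactly one edge, and that edge leads to a fresh phase. Indeed,
in $\SA(C_1\parallel_{CT}C_2)$ all guards of the new location are sampled. In
$\SA(C_1)\parallel_{SA}\SA(C_2)$ those of the moving component are sampled, and
those of the other component are still running. In particular, (D) holds.

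Let $U$ be the space of all $f$ for which there is a function $g$ with
$f(p)=g(s)$ whenever $p$ is a fresh phase over $s$. For such $f$ and $p$,
formula~\eqref{eq:race} applied to the guards gives
\[
(e^{tG}Z_af)(p)=\sum_{s'}R(s,s')\,g(s')\int_0^te^{-r(s)u}\,du ,
\]
which depends on $p$ only through $s$. So $U$ contains $\one$ and is closed
under all $e^{tG}Z_a$, and therefore $W\subseteq U$ by Lemma~\ref{lem:cont}.
Since $p_1$ and $p_2$ are fresh phases over the same state, the same lemma
gives $q_1\sim q_2$. \qed
\end{proof}

\end{document}
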